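# Monodromy of isocrystals on varieties with non-positive cotangent bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every isocrystal on a smooth projective variety with $\mu_{\max}(\Omega^1)\le 0$ has virtually abelian monodromy. This answers a question of Baudin, Patakfalvi and Zhang. As an application, every $p$-adic representation of the fundamental group of such a variety has virtually abelian image.

## Introduction

In this paper, we study isocrystals on a smooth projective variety $X$ with $\mu_{\max}(\Omega^1_X)\le0$, over an algebraically closed field $k$ of characteristic $p>0$. This class contains abelian varieties, globally $F$-split varieties, and non-uniruled varieties with $K_X\equiv0$ when $p\ge(\dim X-1)(\dim X-2)$ (cf. [BPZ, Remark 1.7]). Over $\mathbb C$, linear representations of the fundamental group of such a variety have virtually abelian image, by a theorem of Campana [Ca, Theorem 7.8]. Baudin, Patakfalvi and Zhang asked whether the same holds for (convergent) isocrystals [BPZ, after Theorem C].

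We show that it does (Theorem 4.5): *for any isocrystal $\mathcal E$ on $X$, there is a finite étale cover over which the monodromy group is connected and commutative, and over which, after extending the coefficients,*
$$\mathcal E\cong\bigoplus_i\mathcal L_i\otimes\mathcal U_i$$
*with $\mathcal L_i$ of rank one and $\mathcal U_i$ unipotent.* We assume neither convergence nor a Frobenius structure, and $p$ is arbitrary.

Let us recall what was known. Esnault and Shiho [ES] proved that convergent isocrystals are constant when $X$ is moreover simply connected. On abelian varieties, Tsuzuki [T] and D'Addezio [D] proved that $F$-isocrystals have constant slopes, the latter by showing that the monodromy is commutative. For general $X$, the constancy of slopes is [BPZ, Theorem C]. This constancy does not by itself bound the monodromy, since every $p$-adic representation of $\pi_1(X)$ defines an $F$-isocrystal with constant slopes.

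The main point is that a non-commutative object cannot move in a family. Consider first an elliptic curve $X$ and a non-constant line bundle $V$ of degree $0$, defined over a finite extension of $k(t)$. If $V=F^{e*}V_e$, the height of $V_e$ is $p^{-2e}$ times that of $V$. Such small heights are possible because the field of definition of $V_e$ has degree about $p^{2e}$. For a numerically flat bundle of higher rank, we isolate a subalgebra of $\mathcal End(V_e)$ which detects non-commutativity. The hypothesis on $\Omega^1_X$ forces this subalgebra to be defined over a field of degree only about $p^e$. Its height must then vanish.

This argument is carried out in §1, and its consequences for connections are drawn in §2. Two issues remain. First, we need to pass to coefficients of characteristic $0$. In §3 we show that the isocrystals which could obstruct the theorem are finite in number, by reducing a hypothetical family of them modulo $p$. Secondly, these rigid objects have to be ruled out. In §4 we do this by specializing to a finite field and using companions.

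The use of Frobenius dynamics on moduli spaces goes back to Esnault and Mehta [EM]. The passage from rigidity to finite monodromy follows Esnault and Groechenig [EG] and Koshikawa [Ko].

## 1. Numerically flat bundles

**1.1.** Throughout, $X$ is a connected smooth projective variety of positive dimension over $k$, with a point $x\in X(k)$. We fix a polarization for which $\mu_{\max}(\Omega^1_X)\le0$, and stability means slope stability. Absolute Frobenius morphisms are denoted by $F$. A *cover* is a connected finite étale cover, pointed when necessary.

The hypothesis is inherited by covers, and by $X_{k'}$ for any algebraically closed extension $k'/k$. Every cover of $X_{k'}$ comes from a cover of $X$.

By [MR, Theorem 2.1], $F^*$ preserves semistability on $X$. Hence so does the tensor product [RR]. In particular, for a torsion-free sheaf $G$,
$$\mu_{\max}(F^*G)=p\,\mu_{\max}(G),\qquad \mu_{\max}(G\otimes\Omega^1)\le\mu_{\max}(G).$$

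**1.2.** Let $\mathrm{NF}(X)$ be the category of numerically flat bundles, namely those $V$ for which $V$ and $V^\vee$ are nef. In view of 1.1, results of Langer give the following.

1. $\mathrm{NF}(X)$ is a neutral Tannakian category, closed under extensions, whose kernels and cokernels are those of coherent sheaves [L2, §§5–6]. In particular, a non-zero morphism is non-zero at every point.
2. A torsion-free sheaf is numerically flat if and only if it is semistable with numerically trivial Chern classes. The simple objects of $\mathrm{NF}(X)$ are the stable ones [L2, Theorem 4.1, Proposition 5.1].
3. Numerically flat bundles of rank $r$, up to semisimplification, have a projective coarse moduli scheme $M_r$ [L1].
4. There is a smooth curve $C\subset X$ on which the simple objects remain stable and pairwise non-isomorphic ([L2, Theorem 10.2], applied repeatedly).

Pull-back by the absolute Frobenius of $X\times S$ is functorial in $S$, so it defines a $k$-morphism $\Phi\colon M_r\to M_r$.

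Let $V\in\mathrm{NF}(X)$. Then $\mu_{\max}(F^e_*V)\le0$, since a semistable subsheaf $S$ of positive slope would give a non-zero map $F^{e*}S\to V$. Moreover, the exact sequence $0\to\mathcal O\to F_*\mathcal O\to F_*\Omega^1$ shows that
$$H^1(V)\to H^1(F^*V)\ \text{ is injective if }\ H^0(F^*V\otimes\Omega^1)=0.\tag{1.2.1}$$

Over an arbitrary field $\kappa\supset k$, we call a bundle on $X_\kappa$ numerically flat if it is so over $\bar\kappa$. For a finite extension $\kappa_1/\kappa$, push-forward along $\mathrm{pr}\colon X_{\kappa_1}\to X_\kappa$ preserves this property. Indeed, over $\bar\kappa$, the bundle $\mathrm{pr}_*V$ is a successive extension of conjugates of $V$.

**1.3. Lemma. —** *Let $k'/k$ be algebraically closed, and let $G$ be a vector bundle on $X_{k'}$ with $\mu_{\max}(G)\le0$.*

1. *The image of any map from a numerically flat bundle to $G$ is numerically flat. Thus $G$ has a largest numerically flat subsheaf $G^{\rm nf}$, and $(V\otimes G)^{\rm nf}=V\otimes G^{\rm nf}$ for $V\in\mathrm{NF}(X_{k'})$.*
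2. *If $G$ is defined over $k$, so are $G^{\rm nf}$ and its simple factors.*
3. *If $G$ is defined over a field $\kappa\supset k$ with $\bar\kappa=k'$, so is $G^{\rm nf}$.*

*Proof.* Let $f\colon V\to G$ with $V$ numerically flat. The image has degree $0$, so the kernel is saturated of degree $0$. If the kernel is non-zero, it contains a saturated stable subsheaf $S$ of degree $0$. This reflexive sheaf maps non-trivially to a simple factor of $V$. That map is an isomorphism in codimension one, hence an isomorphism. So $S$ is numerically flat, and we may replace $V$ by $V/S$ and use induction. The formula in (1) follows by adjunction.

In (2), the subsheaf $G^{\rm nf}$ is invariant under $\mathrm{Aut}(k'/k)$, so it is defined over $k$. Its simple factors over $k$ remain stable over $k'$.

For (3), let $U$ be a model of $G^{\rm nf}$ over a finite extension $\kappa_1$. The $\kappa$-linear forms on $\kappa_1$ give maps $\mathrm{pr}_*U\to G$. The sum of their images is a numerically flat subsheaf, defined over $\kappa$, whose base change contains $U$. ∎

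**1.4.** In 1.4–1.7, we put $\kappa=k(t)$ and $k'=\bar\kappa$. An object of $\mathrm{NF}(X_{k'})$ is *of constant type* if its simple factors are defined over $k$. These objects form a tensor subcategory closed under duals and subquotients. Let $\Pi$ be the Tannaka group of $\mathrm{NF}(X_{k'})$ at $x$. There is then a normal subgroup scheme $\Pi'\subset\Pi$ which acts trivially exactly on the objects of constant type.

Both groups are defined over $\kappa$. Indeed, $\mathrm{pr}_*$ identifies $\mathrm{NF}(X_{\kappa_1})$ with the category of $\kappa_1$-modules in $\mathrm{NF}(X_\kappa)$, which gives the claim for $\Pi$. For $\Pi'$, note that if $V$ is of constant type then so is $\mathrm{pr}_*V$, and that $V$ is a quotient of $\mathrm{pr}^*\mathrm{pr}_*V$.

For $V\in\mathrm{NF}(X_{k'})$, consider the smallest linear subspace of $\mathrm{End}(V_x)$ through which $\Pi'\to\mathrm{End}(V_x)$ factors. It is a subalgebra, and it is stable under conjugation by $\Pi$. It therefore defines a numerically flat subalgebra
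$$B(V)\subset\mathcal End(V).$$
It has the following properties.

1. If $V$ is defined over $\kappa_1$, so is $B(V)$.
2. If $N\ne0$ is of constant type, then $B(V\otimes N)\cong B(V)$.
3. If $B(V)$ is of constant type, then $\Pi'$ centralizes it, and so $\Pi'$ acts on $V$ through a commutative group.

**1.5.** Let us define a height. Let $V\in\mathrm{NF}(X_{k'})$ be defined over a finite extension $\kappa_1=k(T)$ of $\kappa$, with $T$ a smooth projective curve. By Langton's theorem [HL, Theorem 2.B.1] and 1.2(2), $V$ extends to a bundle $\mathcal V$ on $X\times T$ with numerically flat fibers. We put
$$h(V):=\frac{-2\deg\mathrm{ch}_2(\mathcal V|_{C\times T})}{[\kappa_1:\kappa]}\ \in\ \frac1{[\kappa_1:\kappa]}\,\mathbb Z.$$

Let $\theta$ be a line bundle of degree $g(C)-1$ on $C$. By Riemann–Roch, $-\deg\mathrm{ch}_2(\mathcal V|_{C\times T})$ is the degree on $T$ of the inverse determinant of cohomology of $\mathcal V|_{C\times T}\otimes\theta$. A power of this determinant bundle descends to an ample line bundle on the moduli space of semistable bundles on $C$ (cf. [F, §I]).

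Thus $h(V)$ is non-negative and depends only on the semisimplification of $V$. In particular, it is additive in exact sequences. If $h(V)=0$, then $T\to M_r$ is constant by 1.2(4), so $V$ is of constant type. Finally, $F^*\mathcal V$ is a model of $F^*V$, so
$$h(F^*V)=p^2h(V).$$

**1.6. Proposition. —** *Let $V\in\mathrm{NF}(X_{k'})$. Assume that for every $e$ there is $V_e\in\mathrm{NF}(X_{k'})$ with $F^{e*}V_e\cong V$. Then $\Pi'$ acts on $V$ through a commutative group.*

*Proof.* Let $V$ be defined over a finite extension $\kappa_1$ of $\kappa$. The morphism $F^e$ of $X_{k'}$ is a base change of the morphism $X_{\kappa_1}\to X_{\kappa_1^{1/p^e}}$ given by $a\mapsto a^{p^e}$. Hence $F^e_*V$ is defined over $\kappa_1^{1/p^e}$. By the projection formula and Lemma 1.3, so is
$$(F^e_*V)^{\rm nf}\cong V_e\otimes N_e,\qquad N_e:=(F^e_*\mathcal O)^{\rm nf}.$$
The bundle $N_e$ contains $\mathcal O$ and is defined over $k$. By 1.4(1) and (2), $B(V_e)$ is therefore defined over $\kappa_1^{1/p^e}$. It follows that
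$$h(B(V_e))\in\frac{1}{p^e[\kappa_1:\kappa]}\mathbb Z,\qquad 0\le h(B(V_e))\le h(\mathcal End\,V_e)=\frac{h(\mathcal End\,V)}{p^{2e}}.$$
For large $e$, this forces $h(B(V_e))=0$. By 1.4(3), $\Pi'$ acts on $V_e$ through a commutative group. The same then holds for the subobject $V$ of $\mathrm{Sym}^{p^e}V_e$. ∎

**1.7. Theorem. —**

1. *For $V\in\mathrm{NF}(X)$, there are a cover $\pi\colon X'\to X$ and $e\ge0$ such that $F^{e*}\pi^*V$ is a successive extension of numerically trivial line bundles.*
2. *Let $L$ be a numerically trivial line bundle of infinite order such that $H^0(L^{p^e}\otimes\Omega^1)=0$ for all $e\ge1$. Then $H^1(X,L)=0$.*

*Proof.* We begin with a construction used in both parts. For $v\in M_r(k)$, the closures of the sets $\{\Phi^e(v):e\ge n\}$ decrease with $n$. Let $Z(v)$ be their eventual value. Since $\Phi$ is proper, $\Phi(Z(v))=Z(v)$. Every irreducible component of $Z(v)$ contains $\Phi^e(v)$ for arbitrarily large $e$.

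Let us check (1). Call a bundle *very stable* if it stays stable under all pull-backs $F^{e*}\pi^*$. After a pull-back which maximizes the length of $V$, all its simple factors are very stable. So we may assume that $V$ is very stable of rank $r$, and we must show that $r=1$.

Let $G$ be the monodromy group scheme of a very stable bundle. Then $G_{\rm red}^0$ acts irreducibly. Indeed, a large Frobenius pull-back has a Frobenius twist of $G_{\rm red}$ as its monodromy group, and the component group is killed by a cover.

Put $Z=Z([V])$. Take an irreducible curve in $Z$ through a point of the orbit of $[V]$. Its geometric generic point gives a bundle $V'$ on $X_{k'}$, which is very stable because stability is open. Since $\Phi$ is surjective on $Z(k')$ and $V'$ is stable, Proposition 1.6 applies to $V'$.

Thus $B(V')_x$ is a commutative algebra normalized by a connected group acting irreducibly. Its nilradical is zero, and its idempotents are invariant, so it consists of scalars. This means that $\mathcal End(V')$ is of constant type. Hence the morphism $\mathcal End\colon M_r\to M_{r^2}$ contracts our curve. As any two points of a component lie on an irreducible curve, it contracts every component of $Z$.

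Consequently, after replacing $V$ by a Frobenius pull-back, $\mathcal End(V)$ and $F^{a*}\mathcal End(V)$ have the same simple factors for some $a>0$. Then $F^{a*}$ permutes these factors, so they are trivialized by a cover [LS]. On this cover, $G^0_{\rm red}$ has unipotent image in $\mathrm{PGL}_r$ and acts irreducibly. Therefore $r=1$.

Let us check (2). By (1.2.1), the bounded sequence $h^1(L^{p^e})$ is non-decreasing. Let $d$ be its eventual value, and assume $d>0$. The set $Z=Z([L])$ is infinite, and $h^1\ge d$ on $Z$. Taking a curve through a point of the orbit, we find $L_0\in Z(k')$, not defined over $k$, with $h^1(L_0)=d$.

Choose $L_e\in Z(k')$ with $L_{e+1}^p\cong L_e$. None of these is defined over $k$, so $H^0(L_e\otimes\Omega^1)=0$ by Lemma 1.3(2). The maps $H^1(L_{e+1})\to H^1(L_e)$ are thus injective. Their sources have dimension at least $d$, so they are bijective.

Hence Proposition 1.6 applies to a non-split extension $0\to L_0\to V\to\mathcal O\to0$. The group $\Pi'$ acts on $V$ through a commutative group, and on $L_0$ by a non-trivial character. So $V^{\Pi'}$ is a complement to $L_0$. It is stable under $\Pi$ because $\Pi'$ is normal, which is a contradiction. ∎

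## 2. Connections modulo $p$

In this section, $k'$ is any algebraically closed extension of $k$.

**2.1.** Let $\mathrm{Conn}(X_{k'})$ be the abelian tensor category of numerically flat bundles with an integrable connection. We denote the $p$-curvature by $\psi\colon V\to V\otimes F^*\Omega^1$. The endomorphisms $\psi(\partial)$ commute with each other and with the connection [Ka1, §5].

The group $\mathrm{Pic}^\tau(X_{k'})/\mathrm{Pic}^\tau(X)$ is a $\mathbb Q$-vector space. Given an element $\alpha$ of it, we say that $V\in\mathrm{NF}(X_{k'})$ has *class* $\alpha$ if some $F^{e*}V$ is a successive extension of numerically trivial line bundles with image $p^e\alpha$.

**Definition. —** An object $V\ne0$ of $\mathrm{Conn}(X_{k'})$ is *pure of type* $(\alpha,\lambda)$ if it has class $\alpha$ and, for every rational vector field $\partial$, the endomorphism $\psi(\partial)$ has a single eigenvalue $\lambda(\partial)$.

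The eigenvalue $\lambda(\partial)$ lies in the perfect closure of the function field. Objects of rank one are pure. Types are inherited by subquotients and add under tensor products. Distinct types remain distinct on covers.

**2.2. Proposition. —**

1. *Every object of $\mathrm{Conn}(X_{k'})$ becomes a direct sum of pure objects on some cover.*
2. *An extension of two pure objects of distinct types splits.*
3. *The simple factors of a pure object of type $(0,0)$ are defined over $k$.*

*Proof.* Let $V$ be a bundle of class $\alpha\ne0$. None of its simple factors is defined over $k$, so $H^0(V\otimes\Omega^1)=0$ by Lemma 1.3(2). The same holds for its Frobenius pull-backs. By (1.2.1) and Theorem 1.7(2) for $X_{k'}$, we get
$$H^0(V\otimes\Omega^1)=H^1(V)=0.\tag{2.2.1}$$

Let us check (1). By Theorem 1.7(1), we may assume that $F^{e*}V$ is a successive extension of numerically trivial line bundles. By (2.2.1), it is a direct sum of bundles of distinct classes, and such a decomposition is horizontal for any connection. By Cartier descent, applied $e$ times, the decomposition descends to $V$, where it is again horizontal.

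It remains to separate the eigenvalues. By Lemma 1.3, $\psi$ takes values in $V\otimes N$, where $N=(F^*\Omega^1)^{\rm nf}$. The image of $N^\vee$ generates a numerically flat subalgebra $\mathcal A\subset\mathcal End(V)$. Generically $\mathcal A$ is generated by the $\psi(\partial)$, so it is commutative.

For large $e$, the image $\mathcal A'$ of the $p^e$-th power map $F^{e*}\mathcal A\to\mathcal A$ is a subbundle independent of $e$. The map $F^*\mathcal A'\to\mathcal A'$ is an isomorphism, so $\mathcal A'$ is a finite étale algebra. On a cover which splits it, its idempotents decompose $V$ into summands on which each $\psi(\partial)$ has a single eigenvalue. These summands are horizontal, since generically they are the common kernels of the horizontal maps $\psi(\partial)^{p^e}-\lambda(\partial)^{p^e}$ for large $e$.

In (2), the extension splits on a Galois cover by (1). The splitting is unique, so it descends.

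For (3), let $S$ be simple of type $(0,0)$. The kernel of $\psi\colon S\to S\otimes N$ is a non-zero subobject, so $\psi=0$. Thus $S=F^*S'$ with its canonical connection, where $S'$ is a simple numerically flat bundle of class $0$. Some $F^{e*}S'$ surjects onto a numerically trivial line bundle $L$ defined over $k$. Then $S'\subset F^e_*L$, and Lemma 1.3(2) applies. ∎

## 3. Finiteness of exceptional isocrystals

**3.1.** Put $W=W(k)$ and $K=W[1/p]$. Fix an algebraic closure $\bar K$ and an extension of the Frobenius to it. An *isocrystal* is an object of the isogeny category of coherent crystals on $X/W$. We extend the coefficients of this Tannakian category to $\bar K$, and write $\mathbf 1$ for the unit and $G(\mathcal E)$ for the monodromy group of $\mathcal E$ at $x$.

Pull-back to a cover replaces $G(\mathcal E)$ by a subgroup of finite index, and is injective on $\mathrm{Ext}^1$ by the trace map.

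The semilinear functor $F^*$ is fully faithful, and its image is closed under subobjects. Indeed, on local liftings, $F^*$ is an equivalence from $\widehat{\mathscr D}^{(0)}$-modules to $\widehat{\mathscr D}^{(1)}$-modules [Be]. If $E$ is $p$-torsion free, a saturated horizontal submodule of $F^*E$ is automatically stable under $\widehat{\mathscr D}^{(1)}$, and so descends. Morphisms are treated through their graphs.

An isocrystal has coefficients in some finite extension of $K$, with ring of integers $W'$ and uniformizer $\varpi$. A *lattice* is a $\varpi$-torsion free crystal $E$ with $W'$-action which represents it. The *reduction* $E/\varpi$ is a coherent sheaf with an integrable connection. Its Chern classes are numerically trivial: this is [ES, Proposition 3.1] for convergent isocrystals, and a theorem of Bhatt and Lurie [BL] in general.

**3.2. Lemma** (cf. [ES, §4], [BPZ, Lemma 2.4])**. —** *Every isocrystal has a lattice with numerically flat reduction.*

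*Proof.* Start with a reflexive lattice $E_0$, whose reduction is torsion-free. If $E_i/\varpi$ is not semistable, its maximal destabilizing subsheaf is horizontal by 1.1. Let $Q_i$ be the quotient by this subsheaf, and put $E_{i+1}=\ker(E_i\to Q_i)$.

Suppose that this never stops. As in Langton's argument [HL, proof of Theorem 2.B.1], after discarding finitely many steps, the maps $Q_i\to Q_{i+1}$ are isomorphisms, and $E_0/E_i$ is flat over $W'/\varpi^i$ with reduction $Q_0$. The limit is a lattice whose reduction has negative degree, contrary to 3.1. So some reduction is semistable, and 1.2(2) applies. ∎

**3.3. Definition. —** Let $m\ge1$. An isocrystal $\mathcal E$ is *$m$-exceptional* if one of the following holds.

* **(A)** It is irreducible on every cover, and both $\mathcal E^{\otimes m}$ and $\mathcal E^{\otimes(m+1)}$ have $\mathbf 1$ as a direct factor.
* **(B)** It has rank one, and $\mathrm{Ext}^1(\mathbf 1,\mathcal E)\ne0$.
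* **(C)** It has rank one, and $\mathcal E^{\otimes m}\cong\mathbf 1$.

It is *residually unipotent* if it has a lattice whose reduction is a successive extension of trivial connections.

By 3.1, each of these conditions is preserved by $F^*$ and by pull-back to covers.

We will use the following observation twice. In a category linear over a discrete valuation ring, an extension of two non-isomorphic simple torsion objects is killed by the uniformizer. Indeed, multiplication by the uniformizer induces a map from one simple object to the other. Suppose now that the simple factors of the reduction of a lattice fall into classes, with no non-split extensions modulo $\varpi$ between different classes. Then the lattice decomposes accordingly, first modulo each $\varpi^j$ and then in the limit.

**3.4. Lemma. —** *If $\mathcal E$ is $m$-exceptional, then $F^{e*}\pi^*\mathcal E$ is residually unipotent for some cover $\pi$ and some $e$.*

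*Proof.* Take a lattice $E$ as in Lemma 3.2. By Theorem 1.7(1), followed by one more Frobenius pull-back, we may assume that $E/\varpi$ has a horizontal filtration with graded pieces $(F^*L_i,\nabla^{\rm can})$. Put $L_0=\mathcal O$.

A torsion line bundle is killed by a cover and a power of $F^*$. So we may assume that each $L_i\otimes L_j^{-1}$ is trivial or of infinite order.

By Lemma 1.3(1), only finitely many numerically trivial line bundles $L$ have $H^0(L\otimes\Omega^1)\ne0$. After further Frobenius pull-backs, Theorem 1.7(2) therefore gives $H^0(L\otimes\Omega^1)=H^1(L)=0$ for every non-trivial $L=F^*(L_i\otimes L_j^{-1})$. Thus there are no non-split extensions between non-isomorphic connections among the $(F^*L_i,\nabla^{\rm can})$.

In cases (A) and (C), $E$ is indecomposable, so the $L_i$ with $i\geq1$ are all isomorphic to a single $L$. Since $(E/\varpi)^{\otimes m}$ has a non-zero section, $L$ is torsion, hence trivial.

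In case (B), a non-split extension of $\mathbf 1$ by $\mathcal E$ has a lattice which is an extension of the unit crystal by $E$. This lattice would decompose if $L_1$ were non-trivial. ∎

**3.5. Theorem. —** *For given $r$ and $m$, there are only finitely many residually unipotent $m$-exceptional isocrystals of rank $r$, up to isomorphism.*

The proof occupies the rest of this section. We interpret these isocrystals as representations of an algebra, interpolate infinitely many of them, and reduce the resulting family modulo $p$.

**3.6.** Let $\mathscr U$ be the category of crystals on $X/W$ which are finite successive extensions of $\mathcal O_X=\mathcal O_{X/W}/p$. Since $\mathrm{End}(\mathcal O_X)=k$, it is an abelian category of finite length with a single simple object. It is stable under tensor products, by the long exact sequence of Tor. The fiber at $x$ is an exact faithful tensor functor to $W$-modules.

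Let $\Lambda$ be the endomorphism algebra of the fiber functor. By [G, Chapter IV], $\Lambda$ is a local pseudo-compact $W$-algebra with residue field $k$, and $\mathscr U$ is the category of its discrete modules of finite length. The unit crystal gives an augmentation $\epsilon\colon\Lambda\to W$. Since $H^1_{\rm dR}(X/k)$ is finite-dimensional, there is a surjection
$$W\langle\!\langle x_1,\dots,x_b\rangle\!\rangle\twoheadrightarrow\Lambda,\qquad\epsilon(x_j)=0.$$

Residually unipotent lattices over $W'$ are the same as continuous representations of $\Lambda$ on finite free $W'$-modules. The tensor structure of $\mathscr U$ allows us to tensor continuous representations. A cover $X'\to X$ induces a continuous homomorphism $\Lambda'\to\Lambda$.

**3.7.** Let $k'$ be an algebraic closure of $k(\!(t)\!)$. A representation of $\Lambda$ over $k'$ is *bounded* if it comes from a continuous representation on a finite free $k[\![u]\!]$-module, for some finite extension $k(\!(u)\!)$ of $k(\!(t)\!)$ in $k'$. Subquotients of bounded representations are bounded.

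By 3.6, such a module gives compatible connections on the schemes $X\otimes k[u]/u^j$. By Grothendieck's existence theorem, these come from a bundle $\mathcal V$ with a relative connection on $X\otimes k[\![u]\!]$. Its special fiber is unipotent, so its generic fiber is numerically flat by 1.2(2). We obtain an exact tensor functor
$$\mathbf V\colon\{\text{bounded representations}\}\to\mathrm{Conn}(X_{k'}),$$
compatible with covers. It is fully faithful, by the theorem on formal functions and flat base change.

**Lemma. —** *If the simple factors of $\mathbf V(M)$ are defined over $k$, then $M$ is a successive extension of unit representations.*

*Proof.* Let $S\in\mathrm{Conn}(X)$ be simple with $S_{k'}\subset\mathbf V(M)$. There is then a horizontal map $S\otimes k[\![u]\!]\to\mathcal V$ which is non-zero on the special fiber. As that fiber is unipotent, $S$ is the unit. By full faithfulness, $M$ contains the unit representation, and we conclude by induction. ∎

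**3.8.** Let $\rho_i\colon\Lambda\to\mathrm{Mat}_r(W_i)$ be infinitely many continuous representations, irreducible and pairwise non-isomorphic over $\bar K$. Here each $W_i$ is the ring of integers of a finite extension of $K$. Put $D=\prod_iW_i$, and let $\rho\colon\Lambda\to\mathrm{Mat}_r(D)$ be the product. A *word* means a non-empty word in the $x_j$.

**Lemma. —** *There are a complete noetherian local $W$-subalgebra $R\subset D$ with residue field $k$, and a finite $R$-subalgebra $\mathfrak B\subset\mathrm{Mat}_r(D)$, such that:*

1. *$\rho$ induces a continuous map $\Lambda\to\mathfrak B$, and $\mathrm{tr}(\mathfrak B)\subset R$;*
2. *$\mathfrak m_R$ is generated by $p$ and the non-leading coefficients of the characteristic polynomials of $\rho(w)$, for finitely many words $w$;*
3. *$\dim R\ge2$.*

*Proof.* The algebra $\mathrm{Mat}_r(D)$ satisfies the standard identity of degree $2r$. By Shirshov's height theorem [S], there is an integer $s$ with the following property. In $\mathrm{Mat}_r(D)$, every word is a $\mathbb Z$-linear combination of words of the same length of the form $w_1^{n_1}\cdots w_j^{n_j}$, where $j\le s$ and each $w_i$ has length at most $2r$.

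Put $N=2r^2s$. Words act nilpotently on the reduction of each $\rho_i$. So we may define $R$ as the image of a power series ring over $W$, whose variables are sent to the non-leading coefficients of the characteristic polynomials of the words of length at most $N$.

By the Cayley–Hamilton theorem, any word of length greater than $N$ is an $\mathfrak m_R$-linear combination of $1$ and shorter words. Hence the $R$-algebra $\mathfrak B$ generated by the $\rho(x_j)$ is spanned by $1$ and the words of length at most $N$, and longer words lie in $\mathfrak m_R\mathfrak B$. This gives (1) and (2).

The ring $R$ is flat over $W$. If it had dimension one, it would be finite over $W$. Then $\mathfrak B\otimes_W\bar K$ would have only finitely many simple modules, which is absurd. ∎

**3.9. Proof of Theorem 3.5.**

Assume that there are infinitely many such isocrystals, all satisfying the same one of (A), (B), (C). We discard $\mathbf 1$ and apply 3.8.

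The primes $P_i=\ker(R\to W_i)$ are dense in $\mathrm{Spec}\,R$. So one of them, say $P_0$, lies on a component of dimension at least $2$. Choose a prime $\mathfrak a\subset P_0$ with $\dim R/\mathfrak a=2$, and a prime $\mathfrak p$ minimal over $\mathfrak a+(p)$. Then $\dim R/\mathfrak p=1$, so the normalization of $R/\mathfrak p$ is of the form $k[\![t]\!]$. Let $k'$ be as in 3.7.

*Case (C).* Here $\rho\colon\Lambda\to R$ is surjective, and $\rho^{\otimes m}$ is the unit. The tangent space of $\mathrm{Spec}\,R[1/p]$ at $P_0$ is non-zero. So $\rho_0$ has a non-trivial first order deformation whose $m$-th tensor power is trivial. This is impossible, since the tensor product adds the classes of first order deformations in the $\bar K$-vector space $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)$.

*Case (B).* Extensions of the unit by $\rho$ are described by continuous $W$-linear cocycles,
$$c(aa')=\rho(a)c(a')+c(a)\epsilon(a').$$
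A cocycle is determined by the values $c(x_j)$, subject to $R$-linear relations. So there is a finite $R$-module $\mathfrak A$ such that the cocycles with values in $W_i$, or in $k[\![u]\!]$, are the $R$-linear maps from $\mathfrak A$.

At each $P_i$ there is a non-zero coboundary as well as a non-split extension, so the fiber of $\mathfrak A$ has dimension at least $2$. By density, the same holds at $\mathfrak p$. Therefore the character $\bar\rho\colon\Lambda\to R\to k'$ admits a bounded non-split extension of the unit by $\bar\rho$.

By Proposition 2.2(2), $\mathbf V(\bar\rho)$ has type $(0,0)$. By Proposition 2.2(3) and Lemma 3.7, $\bar\rho$ is the unit. Then $\mathfrak p=\mathfrak m_R$ by 3.8(2), a contradiction.

*Case (A).* Let $X'$ be any cover. Since $\rho_0|_{\Lambda'}$ is irreducible over $\bar K$, there are $a_1,\dots,a_{r^2}\in\rho(\Lambda')$ with
$$\delta:=\det\bigl(\mathrm{tr}(a_ia_j)\bigr)\notin P_0.$$
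These elements form a basis of $\mathrm{Mat}_r(D[1/\delta])$. As $\mathrm{tr}(\mathfrak B)\subset R$, they also form a basis of $\mathfrak B[1/\delta]$ over $R[1/\delta]$. This algebra is Azumaya at $P_0$, hence at $\mathfrak a$. Thus $\mathfrak B\otimes_R\mathrm{Frac}(R/\mathfrak a)$ is central simple of degree $r$, has reduced trace $\mathrm{tr}$, and is spanned by $\rho(\Lambda')$.

Choose a complete discrete valuation ring $O$ which dominates $(R/\mathfrak a)_{\mathfrak p}$, has residue field $k'$, and whose fraction field splits this algebra. We obtain a $\mathfrak B\otimes_RO$-module $M$, free of rank $r$ over $O$, whose generic fiber is irreducible under $\Lambda'$ for every cover. Let $\bar M$ be its reduction.

For $n\in\{m,m+1\}$, the module of $\Lambda$-coinvariants of $\mathfrak B^{\otimes_Rn}$ is finite over $R$ and has non-zero fiber at every $P_i$. So its support is all of $\mathrm{Spec}\,R$. It follows that the unit is a quotient of the generic fiber of $M^{\otimes n}$, and hence of $\bar M^{\otimes n}$.

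For any cover, let $\mathfrak B'\subset\mathfrak B$ be the $R$-subalgebra generated by $\rho(\Lambda')$. Since $\mathfrak B'$ is finite over $R$, every finite-dimensional $\mathfrak B'\otimes_Rk'$-module is a bounded representation of $\Lambda'$. In particular, $V=\mathbf V(\bar M)$ is defined.

Choose a cover $\pi\colon X'\to X$ on which $V$ is a direct sum of pure objects. By full faithfulness, $\bar M|_{\Lambda'}$ decomposes in the same way. By Proposition 2.2(2), its simple factors of distinct types have no non-split extensions over $\mathfrak B'\otimes_Rk'$. The observation in 3.3 then decomposes $M|_{\Lambda'}$ according to types.

By irreducibility, only one type $\chi$ occurs. The unit quotients found above give $m\chi=(m+1)\chi=0$, so $\chi=0$. By Proposition 2.2(3), the simple factors of $\pi^*V$ are defined over $k$, and so are those of $V\subset\pi_*\pi^*V$. By Lemma 3.7, every word acts nilpotently on $\bar M$. Again 3.8(2) gives $\mathfrak p=\mathfrak m_R$, a contradiction. ∎

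## 4. Monodromy groups

**4.1. Lemma** ([BPZ, Theorem C])**. —** *Every isocrystal on $X$ equipped with an isomorphism $\varphi\colon F^{a*}\mathcal E\cong\mathcal E$ has constant Newton polygon.*

*Proof.* We may take the coefficients to be $K$. Choose a lattice as in Lemma 3.2. Each $\bigwedge^i\varphi^j$ is a power of $p$ times a morphism of lattices which is non-zero modulo $p$. By 1.2(1), that morphism is non-zero modulo $p$ at every point. So the Hodge polygons of all iterates of $\varphi$ are constant. The Newton polygon is their normalized limit [Ka2, 1.4.4]. ∎

**4.2.** Let us recall three results. We fix an embedding $\bar{\mathbb Q}_p\subset\bar K$.

1. An $F$-isocrystal with constant Newton polygon on a smooth variety has a filtration with isoclinic graded pieces ([Ka2], [Ke1, §4]).
2. Unit-root $F$-isocrystals correspond to continuous $p$-adic representations of the fundamental group. For a representation $\rho$ of $\pi_1(X)$ over $\bar{\mathbb Q}_p$, let $\mathbf D(\rho)$ be the associated isocrystal. Its monodromy group is the Zariski closure of the image of $\rho$ [Cr, Proposition 3.7].
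3. Let $\mathcal M$ be an irreducible overconvergent $\bar{\mathbb Q}_p$-$F$-isocrystal with determinant of finite order on a smooth variety over a finite field. Its Frobenius eigenvalues at closed points are algebraic, and have absolute value $1$ at all places not above $p$. For each automorphism $\tau$ of $\bar{\mathbb Q}$, there is an object of the same kind whose eigenvalues are the $\tau$-conjugates of those of $\mathcal M$. This is the theorem on companions [Lf], [A], [AE], [Ke2].

**4.3. Proposition. —** *Every $m$-exceptional isocrystal $\mathcal E$ becomes trivial on a cover.*

*Proof.* By 3.1, we may freely pass to covers and to Frobenius pull-backs.

First, let us show that $\mathcal E$ comes from a representation. By Lemma 3.4, we may assume that it is residually unipotent. Applying Theorem 3.5 to the $F^{e*}\mathcal E$, we may assume that $F^{a*}\mathcal E\cong\mathcal E$ for some $a>0$.

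Let $\mathcal E_0$ be the irreducible isocrystal with coefficients in $K$ such that $\mathcal E\subset\mathcal E_0\otimes\bar K$. Then $F^{a*}\mathcal E_0\cong\mathcal E_0$, so $\bigoplus_{j<a}F^{j*}\mathcal E_0$ is an $F$-isocrystal. By Lemma 4.1 and 4.2(1), $\mathcal E$ is a simple factor of an isoclinic $F$-isocrystal. Tensoring the latter with a constant $F$-isocrystal makes it unit-root. By 4.2(2), $\mathcal E\cong\mathbf D(\rho)$ for an irreducible representation $\rho$. Passing to a cover, we assume that $\rho$ is residually trivial, so that its image is a pro-$p$ group.

Next, let us reduce to $k=\bar{\mathbb F}_p$. Spread $X$ out to a smooth projective family $f\colon\mathcal X\to S$, with $S$ smooth and connected over $\bar{\mathbb F}_p$. Shrink $S$ so that $\mu_{\max}(\Omega^1)\le0$ on all fibers, and so that the constructible sheaves $R^1f_*\mathbb F_p$ and $R^2f_*\mathbb F_p$ are locally constant.

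Choose a dominant morphism $\mathrm{Spec}\,\bar{\mathbb F}_p[\![t]\!]\to S$. Enlarging $k$ changes neither $\pi_1(X)$ nor the dimension of crystalline cohomology. So we may regard $X$ as a geometric generic fiber over this trait. Let $X_0$ be the special fiber.

The specialization map induces a surjection $\Gamma\to\Gamma_0$ between the maximal pro-$p$ quotients of $\pi_1(X)$ and $\pi_1(X_0)$. It is an isomorphism on $H^1(-,\mathbb F_p)$. It is injective on $H^2(-,\mathbb F_p)$, because
$$H^2(\Gamma_0,\mathbb F_p)\hookrightarrow H^2(X_0,\mathbb F_p)\cong H^2(X,\mathbb F_p).$$
By the five-term exact sequence, $\Gamma\cong\Gamma_0$. So $\rho$ comes from a representation $\rho_0$ of $\pi_1(X_0)$ with the same image.

The isocrystal $\mathbf D(\rho_0)$ is again $m$-exceptional. For (A) and (C), this depends only on the image. For (B), note that $\rho_0$ extends to the family over $\bar{\mathbb F}_p[\![t]\!]$. The crystalline cohomology of the associated crystal is a perfect complex over $W(\bar{\mathbb F}_p)[\![t]\!]$, compatible with base change [BO, §7]. So the dimension of $H^1=\mathrm{Ext}^1(\mathbf 1,-)$ does not drop under specialization.

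We may now assume that $X=Y\otimes\bar{\mathbb F}_q$ for a variety $Y$ over $\mathbb F_q$. By transport of structure, the conjugates of $\rho$ under $\mathrm{Gal}(\bar{\mathbb F}_q/\mathbb F_q)$ also define residually unipotent $m$-exceptional isocrystals. By Theorem 3.5 and 4.2(2), these conjugates are finite in number. After enlarging $q$, the representation $\rho$ therefore extends to the Weil group of $Y$.

By unramified class field theory, a constant twist of this extension has determinant of finite order. Its image normalizes the order spanned by $\rho(\pi_1(X))$, so it is relatively compact. We obtain a continuous representation $\tilde\rho$ of $\pi_1(Y)$, and thus an irreducible unit-root $F$-isocrystal $\mathcal M$ on $Y$. Since $Y$ is proper, convergent and overconvergent $F$-isocrystals on it coincide.

By Lemma 4.1 and 4.2(1), every companion of $\mathcal M$ in 4.2(3) is isoclinic. Its slope is $0$, because its determinant has finite order. Hence the Frobenius eigenvalues of $\tilde\rho$ have absolute value $1$ at every place, and are roots of unity.

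These roots of unity have bounded degree over $\mathbb Q_p$, so their orders divide some $n$. By Chebotarev's theorem, $\tilde\rho(g)^n$ is unipotent for every $g$. The identity component of the Zariski closure of the image is then both unipotent and reductive, hence trivial. So $\rho$ has finite image. ∎

**4.4. Lemma. —** *A unipotent isocrystal on $X$ has commutative monodromy.*

*Proof.* By Lemma 1.3(1), the image of $H^0(\Omega^1_X)\otimes\mathcal O\to\Omega^1_X$ is a numerically flat quotient of a trivial bundle. So it is trivial, and the map is injective.

Let $f\colon X\to A$ be the Albanese morphism. By Igusa's theorem [Ig], $f^*$ is injective on global $1$-forms. Thus $f^*\Omega^1_A\to\Omega^1_X$ is injective, and $f$ is surjective. It follows that $f^*$ is injective on rational crystalline cohomology. It is bijective in degree one [Il, II.3.11]. Therefore the cup product
$$\textstyle\bigwedge^2H^1_{\rm crys}(X/K)\to H^2_{\rm crys}(X/K)$$
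is injective.

Let $\mathfrak n$ be the Lie algebra of the monodromy group of a unipotent isocrystal. Suppose that it is not commutative. Choose a linear form which vanishes on $[\mathfrak n,[\mathfrak n,\mathfrak n]]$ but not on $[\mathfrak n,\mathfrak n]$. Its differential is a non-zero element of $\bigwedge^2H^1(\mathfrak n)$ whose product in $H^2(\mathfrak n)$ vanishes. But $H^1(\mathfrak n)$ injects into crystalline cohomology, compatibly with Yoneda products. This is a contradiction. ∎

**4.5. Theorem. —** *Let $X$ be a connected smooth projective variety over an algebraically closed field of characteristic $p>0$, with $\mu_{\max}(\Omega^1_X)\le0$. Let $\mathcal E$ be an isocrystal on $X$. Then there is a connected finite étale cover $\pi\colon X'\to X$ such that $G(\pi^*\mathcal E)$ is connected and commutative, and such that, with coefficients in $\bar K$,*
$$\pi^*\mathcal E\cong\bigoplus_i\mathcal L_i\otimes\mathcal U_i,$$
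*where the $\mathcal L_i$ have rank one and the $\mathcal U_i$ are unipotent. In particular, $G(\mathcal E)^0$ is commutative.*

*Proof.* Replace $X$ by a cover on which $G=G(\mathcal E)$ is as small as possible. Then $G$ does not change on any further cover. Consequently, irreducible representations of $G$ remain irreducible on all covers, and non-trivial ones remain non-trivial. By Proposition 4.3, no non-trivial representation of $G$ is $m$-exceptional for any $m$.

If $G$ is not connected, it has a finite simple quotient $Q$. Take a non-trivial irreducible representation of $Q$. If $Q$ is cyclic, it satisfies (C). Otherwise only the identity of $Q$ acts by a scalar. By character theory, all sufficiently high tensor powers then contain the unit, so it satisfies (A). Hence $G$ is connected.

If $G$ is not solvable, it has a simple adjoint quotient. The Lie algebra of this quotient satisfies (A) with $m=2$, because of the Killing form $\langle\,,\rangle$ and the invariant tensor $\langle[a,b],c\rangle$. Hence $G$ is solvable.

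By the Lie–Kolchin theorem, $\mathcal E$ is a successive extension of objects $\mathcal L_i$ of rank one. If $\mathcal L_i\not\cong\mathcal L_j$, then $\mathcal L_i^\vee\otimes\mathcal L_j$ does not satisfy (B), so $\mathrm{Ext}^1(\mathcal L_i,\mathcal L_j)=0$. This gives the decomposition. Commutativity of $G$ follows from Lemma 4.4, and the last assertion follows from 3.1. ∎

**4.6. Corollary. —** *Every continuous representation $\pi_1(X)\to\mathrm{GL}_r(\bar{\mathbb Q}_p)$ has virtually abelian image.*

*Proof.* Apply the theorem to $\mathbf D(\rho)$ and use 4.2(2). ∎

**4.7. Remark. —** The cover in Theorem 4.5 depends on $\mathcal E$. Every finite quotient of $\pi_1(X)$ is the monodromy group of an isocrystal. So a single cover on which all isocrystals have commutative monodromy would make $\pi_1(X)$ itself virtually abelian. That statement is expected in [BPZ], and we do not prove it here.
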